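# Almost inner derivations of free nilpotent Lie algebras via the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde, Dekimpe and Verbeke proved that every almost inner derivation of a free nilpotent Lie algebra over a field of characteristic zero is inner. We give a short proof, without induction, based on the parallelogram law. It uses the hypothesis only at the elements $x_i$ and $x_i\pm x_j$, where the $x_i$ are the free generators. In a separate section we determine exactly when the statement holds over an arbitrary field.

## 1. Introduction

A derivation $D$ of a Lie algebra $\mathfrak g$ is *almost inner* if $D(v)\in[v,\mathfrak g]$ for every $v\in\mathfrak g$. The notion is due to Gordon and Wilson [GW]. Let $\mathfrak f_{r,c}$ be the free nilpotent Lie algebra of class $c$ on generators $x_1,\dots,x_r$ over a field $K$.

**Previous results.** Burde, Dekimpe and Verbeke showed that all almost inner derivations of $\mathfrak f_{r,c}$ are inner when $c\le 3$, over any field [BDV1, Corollary 4.2 and Theorem 5.2]. They then proved this for all $r$ and $c$ in characteristic zero [BDV2, Theorem 2.2]. That is the theorem we reprove. The analogous question for free nilpotent groups was treated by Endimioni [E].

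The proof in [BDV2] is the only earlier proof I know. It is an induction on $c$, with base cases taken from [BDV1]. The induction step uses results of Remeslennikov and Stöhr [RS] on equations in free Lie algebras to reduce to two generators. It then analyses the hypothesis at the infinitely many elements $nx_1+x_2$, using a finite-difference lemma and a second induction, over bidegrees.

**What is new.** We replace all of these steps by a direct calculation, which also gives a stronger statement. Put
$$S=\{x_i: 1\le i\le r\}\ \cup\ \{x_i\pm x_j: 1\le i<j\le r\}.$$

**Theorem 1.** *Let $K$ have characteristic zero and let $D$ be a derivation of $\mathfrak f_{r,c}$. If $D(v)\in[v,\mathfrak f_{r,c}]$ for all $v\in S$, then $D$ is inner. In particular, every almost inner derivation of $\mathfrak f_{r,c}$ is inner.*

The test set $S$ has $r^2$ elements, whatever the class $c$. The whole proof is in Section 2. Its only outside input is the standard realisation of the free Lie algebra inside the free associative algebra.

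Reading a relation among commutators as cyclic invariance of a tensor is a familiar device; see Drinfeld [D] and Kontsevich [K]. The new step is to use the parallelogram law to build a tensor that is invariant under both a cycle and a transposition, and hence under all permutations.

Section 3, which is not needed for Theorem 1, extends the method to all fields. I have not found the resulting classification in the literature.

**Theorem 2.** *Let $K$ be any field. Then $\mathfrak f_{r,c}$ has an almost inner derivation that is not inner if and only if $K=\mathbb F_2$, $r=2$, and either $c\in\{4,6\}$ or $c\ge 8$.*

## 2. Proof of Theorem 1

Let $A=K\langle x_1,\dots,x_r\rangle$ be the free associative algebra, with bracket $[a,b]=ab-ba$. The Lie subalgebra $L=\bigoplus_{d\ge1}L_d$ generated by the letters $x_i$ is the free Lie algebra, graded by word length [R, Chapter 0]. Thus $\mathfrak f_{r,c}=L_1\oplus\dots\oplus L_c$, with brackets of degree greater than $c$ set to zero.

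Fix $d$ with $1\le d<c$. For $v\in L_1$, let $f(v)$ be the component of $D(v)$ of degree $d+1$. The map $f$ is linear. By hypothesis, for each $v\in S$ there is $w_v\in L_d$ with
$$f(v)=vw_v-w_vv .$$
It suffices to find a single $w\in L_d$ with $f(x_i)=[x_i,w]$ for all $i$. Indeed, $D(x_i)$ has no component of degree one, so the sum $W$ of these elements over all $d$ satisfies $D(x_i)=[x_i,W]$. Hence $D=-\operatorname{ad}W$.

**Case $d\ge2$.** Let $x=x_i$ and $y=x_j$ with $i<j$. We show that $w_x=w_y$. Put $a=w_{x+y}$ and $b=w_{x-y}$, and consider the following elements of $A$:
$$
\begin{aligned}
T&=(x+y)^2a+(x-y)^2b-2x^2w_x-2y^2w_y,\\
T'&=(x+y)a(x+y)+(x-y)b(x-y)-2xw_xx-2yw_yy .
\end{aligned}
$$
Since $f$ is linear, we have the parallelogram law
$$T-T'=(x+y)f(x+y)+(x-y)f(x-y)-2xf(x)-2yf(y)=0 .$$

Let permutations of $\{1,\dots,d+2\}$ act on words of length $d+2$ by permuting positions. By its form, $T$ is fixed by the transposition $(1\,2)$. The equality $T=T'$ says that $T$ is also fixed by the cycle that moves the second letter to the end. Conjugating $(1\,2)$ by powers of this cycle gives all transpositions $(1\,k)$, and these generate the symmetric group. So $T$ is *symmetric*: words that are rearrangements of each other have the same coefficient in $T$.

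Now let the letters commute. Since $d\ge2$, the elements $a,b,w_x,w_y$ are sums of commutators, so $T$ becomes zero. This says that the coefficients of $T$ sum to zero on each class of rearrangements. They are equal on each class and $K$ has characteristic zero, so $T=0$.

Sorting the words of $T$ by their first two letters gives
$$0=T=x^2(a+b-2w_x)+(xy+yx)(a-b)+y^2(a+b-2w_y).$$
Hence $a=b$ and $w_x=a=w_y$. We take $w$ to be the common value of the $w_{x_i}$.

**Case $d=1$.** Write $f(x_i)=\sum_{k\ne i}\alpha_{ik}[x_i,x_k]$. For $i<j$, the substitution $x_j\mapsto x_i$ kills
$$f(x_i)-f(x_j)=[x_i-x_j,\,w_{x_i-x_j}].$$
For $k\ne i,j$, the coefficient of $x_ix_k$ after this substitution is $\alpha_{ik}-\alpha_{jk}$. Thus $\alpha_{ik}=\alpha_k$ does not depend on $i\neq k$, and we take $w=\sum_k\alpha_kx_k$. ∎

## 3. Arbitrary fields: proof of Theorem 2

Now let $K$ be any field and let $D$ be almost inner. The reduction to a single degree $d$ and the case $d=1$ in Section 2 are valid over $K$. The case $r=1$ is trivial. We therefore assume $r\ge2$ and consider a linear map
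$$f:L_1\to L_{d+1},\qquad d\ge2,\qquad f(v)=[v,w_v]\ \text{ with } w_v\in L_d\ \text{ for all } v\in L_1 .$$
Call $f$ *inner* if $w_v$ can be chosen independently of $v$.

The algebra $L$ is graded by the number of occurrences of each letter. Also, every word occurring in an element of $L_d$ contains at least two different letters, because that element vanishes when the letters commute.

### 3.1. At least three generators

For distinct letters $x,y$, put $a=w_x-w_{x+y}$ and $b=w_y-w_{x+y}$. Linearity of $f$ gives
$$[x,a]+[y,b]=0. \tag{1}$$
So $xa+yb=ax+by$ is invariant under cyclic rotation of words. All its words begin with $x$ or $y$, and therefore contain no other letter. Consequently each word in $w_x-w_y=a-b$ contains both $x$ and $y$, and nothing else.

If $z$ is a third letter, the three summands in
$$(w_x-w_y)+(w_y-w_z)+(w_z-w_x)=0$$
involve disjoint sets of words. Each summand is therefore zero, and $f$ is inner.

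### 3.2. Two generators, $K\ne\mathbb F_2$

By Theorem 1 we may assume that $K$ has characteristic $p>0$. Call the letters $x$ and $y$. Let $s_i$ be the sum of all words of length $d$ with exactly $i$ occurrences of $x$.

**Lemma 3.** *If $s_i\in L$, then $0<i<d$ and $p\nmid i$.*

*Proof.* The words $x^d$ and $y^d$ are not in $L$, so $0<i<d$.

The *shuffle* of two words is the sum of all their interleavings, counted with multiplicity. We use the following direction of Ree's theorem [R, Theorem 3.1]: for the pairing in which words are orthonormal, every Lie polynomial over $\mathbb Z$ is orthogonal to every shuffle of two nonempty words.

Suppose that $Q\in\mathbb Z\langle x,y\rangle$ involves only words occurring in $s_i$, and that a positive integer multiple of $Q$ is a sum of such shuffles. Then $Q$ is orthogonal to all integral Lie polynomials. Their images span $L$, so $\langle s_i,Q\rangle=0$ in $K$. In other words, $p$ divides the sum of the coefficients of $Q$.

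First cut $x^iy^{d-i}$ after $k$ letters and let $Q$ be the shuffle of the two pieces. This gives $p\mid\binom dk$ for all $0<k<d$, so $d$ is a power of $p$.

Now suppose that $p\mid i$. Put $n=d/p$ and $m=x^{i/p}y^{\,n-i/p}$. For each unordered partition of the $d$ positions into $p$ blocks of size $n$, form a word by writing $m$ along each block. Let $Q$ be the sum of these words. Then $p!\,Q$ is the $p$-fold shuffle power of $m$, so $p$ divides the number $d!/(n!^{\,p}\,p!)$ of partitions. But by Legendre's formula this number has $p$-adic valuation
$$\frac{d-1}{p-1}-p\,\frac{n-1}{p-1}-1=0,$$
a contradiction. ∎

Subtracting an inner map from $f$, we may assume $f(x)=0$. Put $u=f(y)$ and $v_t=y+tx$. For each $t\in K$ there is $w(t)\in L_d$ with $u=[v_t,w(t)]$.

Given distinct $t_1,t_2,t_3\in K$, choose nonzero scalars $\lambda_k$ with $\sum_k\lambda_kv_{t_k}=0$, and put $T=\sum_k\lambda_kv_{t_k}^2w(t_k)$. Then
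$$T-\sum_k\lambda_kv_{t_k}w(t_k)v_{t_k}=\sum_k\lambda_kv_{t_k}u=0,$$
so $T$ is symmetric, exactly as in Section 2. The three elements
$$v_{t_k}^2=y^2+t_k(xy+yx)+t_k^2x^2$$
are linearly independent by Vandermonde's determinant. Permuting the last $d$ positions of $T$ therefore shows that each $w(t_k)$ is symmetric.

Since $|K|\ge3$, every $t\in K$ belongs to such a triple. We can thus write $w(t)=\sum_{i=0}^d\beta_i(t)s_i$ with $\beta_i(t)\in K$. By the multigrading, each summand lies in $L$. Lemma 3 gives
$$\beta_i(t)=0\quad\text{for all }t\in K,\quad\text{if } p\mid i \text{ or } i=d. \tag{2}$$

For $1\le i\le d$, let $\gamma_i$ be the coefficient of $y^{d+1-i}x^i$ in $u$. Comparing coefficients in $u=[y+tx,w(t)]$ gives $\gamma_i=\beta_i(t)-t\beta_{i-1}(t)$. As $\beta_0(t)=0$, it follows that
$$\beta_k(t)=\sum_{i=1}^k\gamma_i\,t^{k-i}\qquad(1\le k\le d). \tag{3}$$

Suppose some $\gamma_j$ is nonzero, and take $j$ least. Take the least $k\ge j$ such that $p\mid k$ or $k=d$. The right side of (3) is then a nonzero polynomial of degree $k-j<p\le|K|$. By (2) it vanishes on all of $K$, which is impossible. So all $\gamma_i$ vanish. By (3), $w(t)=0$, and hence $f=0$.

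### 3.3. Two generators, $K=\mathbb F_2$

For $d\ge2$, let $N_d\subseteq L_d\times L_d$ be the space of solutions $(a,b)$ of (1). We need the fact that
$$N_d=0\iff d\in\{2,4,6\}. \tag{4}$$
The dimensions of these spaces were computed in [RS]; we include the short count.

Put $\ell_d=\dim L_d$. Since $L_{d+1}=[x,L_d]+[y,L_d]$, we have $\dim N_d=2\ell_d-\ell_{d+1}$. Witt's formula $\sum_{e\mid d}e\ell_e=2^d$ (see [R]) gives:

| $d$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\ell_d$ | 1 | 2 | 3 | 6 | 9 | 18 | 30 |
| $\ell_{d+1}$ | 2 | 3 | 6 | 9 | 18 | 30 | 56 |
| $\dim N_d$ | 0 | 1 | 0 | 3 | 0 | 6 | 4 |

Witt's formula also gives $e\ell_e\le 2^e$ for all $e$. Hence, for $d\ge9$,
$$d\ell_d>2^d-2^{\lfloor d/2\rfloor+1}\ge 2^d-\frac{2^d}{d+1},$$
and so $2\ell_d>2^{d+1}/(d+1)\ge\ell_{d+1}$. This proves (4).

**The cases $c\in\{1,2,3,5,7\}$.** Let $2\le d<c$. If $d$ is even, then (1) and (4) give $w_x=w_{x+y}=w_y$, so $f$ is inner.

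If $d$ is odd, then $d+2\le c$ and $N_{d+1}=0$. Take the component of degree $d+2$ in the condition $D([x,y])\in[[x,y],\mathfrak f_{2,c}]$. This gives $w\in L_d$ with
$$[f(x),y]+[x,f(y)]=[[x,y],w].$$
Put $g(v)=f(v)-[v,w]$. By the Jacobi identity, $[g(x),y]+[x,g(y)]=0$. Thus $(g(y),-g(x))\in N_{d+1}=0$, and again $f$ is inner.

**The cases $c\in\{4,6\}$ and $c\ge8$.** First note that $\operatorname{ad}v$ is injective on $L_d$ whenever $0\ne v\in L_1$ and $d\ge2$. Indeed, after a linear change of generators we may take $v=x$. If $w\in L_d$ commutes with $x$, then $x^dw=wx^d$. Comparing the first $d$ letters gives $w\in Kx^d\cap L_d=0$.

By (4) we can choose a nonzero pair $(a,b)\in N_{c-1}$. Define a linear map $D$ on $\mathfrak g=\mathfrak f_{2,c}$ by
$$D(x)=[x,a],\qquad D(y)=[y,b],\qquad D([\mathfrak g,\mathfrak g])=0 .$$
It has central values and kills commutators, so it is a derivation.

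Over $\mathbb F_2$, each $h\in\mathfrak g$ is congruent modulo $[\mathfrak g,\mathfrak g]$ to one of $0,\ x,\ y,\ x+y$. Elements of $L_{c-1}$ commute with $[\mathfrak g,\mathfrak g]$. Hence $D(h)=[h,w]$ with $w=0,\ a,\ b,\ 0$ respectively, and $D$ is almost inner.

If $D$ were inner, there would be $w\in L_{c-1}$ with $D(v)=[v,w]$ for all $v\in L_1$. Since $D(x+y)=0$, injectivity would give $w=0$. Then $[x,a]=[y,b]=0$, so $a=b=0$, a contradiction. This completes the proof of Theorem 2. ∎

**Remark.** The elements $x_i-x_j$ cannot be dropped from $S$ in Theorem 1. Over any field, the pair $a=[y,[x,y]]$, $b=-[x,[x,y]]$ is a nonzero solution of (1). The construction above then gives a non-inner derivation of $\mathfrak f_{2,4}$ that satisfies $D(v)\in[v,\mathfrak f_{2,4}]$ for $v=x,\ y,\ x+y$.

## References

[BDV1] D. Burde, K. Dekimpe, B. Verbeke, *Almost inner derivations of Lie algebras*, J. Algebra Appl. 17 (2018), 1850214; arXiv:1704.06159.

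[BDV2] D. Burde, K. Dekimpe, B. Verbeke, *Almost inner derivations of Lie algebras II*, Internat. J. Algebra Comput. 31 (2021), 341–364; arXiv:1905.08145.

[D] V. G. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with* $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991), 829–860.

[E] G. Endimioni, *Pointwise inner automorphisms in a free nilpotent group*, Q. J. Math. 53 (2002), 397–402.

[GW] C. S. Gordon, E. N. Wilson, *Isospectral deformations of compact solvmanifolds*, J. Differential Geom. 19 (1984), 241–256.

[K] M. Kontsevich, *Formal (non)commutative symplectic geometry*, in: The Gelfand Mathematical Seminars 1990–1992, Birkhäuser, 1993, 173–187.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[RS] V. Remeslennikov, R. Stöhr, *The equation $[x,u]+[y,v]=0$ in free Lie algebras*, Internat. J. Algebra Comput. 17 (2007), 1165–1187.
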